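\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\zxz}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{The Petersson formula with prescribed ramification via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

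\begin{abstract}
We give a short proof of Hu's Petersson trace formula for newforms whose component at an odd prime lies in a small family of supercuspidal or principal series representations. We compute one Fourier coefficient of one Poincar\'e series in two ways, and construct no projector onto newforms. The formula for larger families follows, in the supercuspidal case, from a comparison of two $L^2$-norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Petersson trace formula turns an average of Hecke eigenvalues into a sum of Kloosterman sums. Hu \cite{Hu} found a version in which the average runs over the newforms of level $p^{\cc}$ whose component at $p$ lies in a prescribed family. It has roughly $p^{\cc/2}$ terms instead of $p^{\cc}$, and he used it to obtain hybrid subconvexity bounds. The purpose of this paper is to prove his formula, with the same constants and exponential sums, by Petersson's original method.

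\subsection{The classical trace formula}
In level $1$ and even weight $\kappa\geq4$, Petersson's formula reads
\[
\sum_{\varphi}\frac{\lambda_{m_1}(\varphi)\overline{\lambda_{m_2}(\varphi)}}{\|\varphi\|^2}
=\frac{(4\pi)^{\kappa-1}}{(\kappa-2)!}\Big(\delta_{m_1=m_2}+2\pi i^{\kappa}\sum_{c>0}\frac{\KL(m_1,m_2,c)}{c}J_{\kappa-1}\Big(\frac{4\pi\sqrt{m_1m_2}}{c}\Big)\Big).
\]
Here $\varphi$ runs over the normalized Hecke eigenforms, and
\[
\KL(m_1,m_2,c)=\sum_{x\in(\Z/c\Z)^\times}e\Big(\frac{m_1x+m_2\bar x}{c}\Big).
\]
The two sides are two expressions for the $m_2$-th Fourier coefficient of the $m_1$-th Poincar\'e series. We shall change only the factor at $p$ of the function that is averaged to form this series.

\subsection{Main results}
Let $p$ be an odd prime and $F=\Q_p$, with ring of integers $O$ and valuation $v$. Put $U(n)=1+p^nO$ for $n\geq 1$. Let $L$ be an \'etale quadratic algebra over $F$ with ramification index $e_L$. Let $\theta$ be a unitary character of $L^\times/F^\times$ of level $\cc(\theta)=e_Li_0$. If $L$ splits, then $e_L=1$, $\theta=(\chi,\chi^{-1})$, and $\cc(\theta)$ means the level of $\chi$.

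Compact or parabolic induction attaches to $\theta$ a representation $\pi_\theta$ of $\mathrm{PGL}_2(F)$ with conductor exponent $\cc=2i_0+e_L-1$. We assume $\cc\geq3$. For $0\leq l<i_0$ put
\[
\theta[l]=\{\theta' \text{ on } L^\times/F^\times:\ \cc(\theta'/\theta)\leq e_Ll\},\qquad
\pi_\theta[l]=\{\pi_{\theta'}:\theta'\in\theta[l]\}.
\]
Let $\cF_\theta[l]$ be the set of holomorphic newforms of weight $\kappa$, level $p^{\cc}$ and trivial nebentypus whose component at $p$ lies in $\pi_\theta[l]$. Set $l_0=1$ if $L$ is an unramified field extension, and $l_0=0$ otherwise. For $l_0\leq l<i_0$ define
\[
k_l=\cc-i_0+l,\qquad
C_\cF[l]=\begin{cases}\frac{p+1}{p-1}\,p^{i_0},&\text{if $L$ splits and $l=0$,}\\[2pt] (1+p^{-1})\,p^{k_l},&\text{otherwise.}\end{cases}
\]
Thus $k_{l_0}=i_0+1$ if $L$ is a field, and $k_{l_0}=i_0$ if $L$ splits.

We next define the generalized Kloosterman sum. Let $\psi$ be the additive character of Section \ref{sec:not}, and let $y\in F^\times$. If $L$ is a field, choose any $\alpha$ as in Lemma \ref{lem:char}, put $j=\lceil i_0/2\rceil$, and set
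\begin{equation}\label{eq:Gsc}
G_p(y,\theta)=\int\limits_{\substack{v(t)<-i_0\\ y/(t^2-\alpha^2)\in U(j)}}\theta^{-1}(t+\alpha)\,\psi\Big(t+\frac{yt}{t^2-\alpha^2}\Big)\,dt .
\end{equation}
If $L$ splits, set
\begin{equation}\label{eq:Gps}
G_p(y,\theta)=\int\limits_{\substack{v(t)\leq-i_0\\ y/t^2\in O^\times}}\chi(t^2/y)\,\psi(t+y/t)\,dt .
\end{equation}
Both integrals vanish unless $v(y)=-2k$ for an integer $k\geq k_{l_0}$. For $c=p^kd$ with $p\nmid d$, let $\bar p$ be the inverse of $p$ modulo $d$ and put
\[
G(m_1,m_2,\theta,c^{-2})=G_p(m_1m_2/c^2,\theta)\,\KL(\bar p^{\,k}m_1,\bar p^{\,k}m_2,d).
\]

\begin{theo}[{\cite[Theorem 1.2]{Hu}}]\label{thm:small}
Let $\kappa\geq4$ be even, let $m_1,m_2$ be positive integers prime to $p$, and let $l=l_0$. Then
\begin{multline}\label{eq:main}
\sum_{\varphi\in\cF_\theta[l]}\frac{\lambda_{m_1}(\varphi)\overline{\lambda_{m_2}(\varphi)}}{\|\varphi\|^2}\\
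=C_\cF[l]\frac{(4\pi)^{\kappa-1}}{(\kappa-2)!}\Big(\delta_{m_1=m_2}+2\pi i^\kappa\sum_{c>0,\ p^{k_l}\mid c}\frac{G(m_1,m_2,\theta,c^{-2})}{c}J_{\kappa-1}\Big(\frac{4\pi\sqrt{m_1m_2}}{c}\Big)\Big).
\end{multline}
\end{theo}

\begin{theo}[{\cite[Theorem 1.7]{Hu}}]\label{thm:large}
The formula \eqref{eq:main} also holds for $l_0<l<i_0$.
\end{theo}

\begin{rem}
The integrals \eqref{eq:Gsc} and \eqref{eq:Gps} are those of \cite[Definitions 4.6, 4.13]{Hu}. The condition $v(t)<-i_0$ is written there as $t+\alpha\in F^\times U_L(1)$, and the modulus $p^{k_{l_0}}$ is called $c_0$. Our $\psi$ is the inverse of Hu's. This changes the sign of $\alpha$, and the substitution $t\mapsto-t$ shows that $G_p$ is unaffected.

If $p\mid m_1m_2$, every term on the left of \eqref{eq:main} is zero. The coprimality condition is not displayed in the statements in \cite{Hu}, but the orbital integrals there are evaluated under this condition and vanish without it.
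\end{rem}

\subsection{Basic strategies}
\subsubsection{Earlier proofs}
The earlier proofs use the relative trace formula with a test function that projects onto newforms. Hu \cite{Hu} builds it by writing the newvector as a sum of translates of a minimal vector or a microlocal lift. He then evaluates a double unipotent integral for each pair of translates. Hu, Petrow and Young \cite{HPY} work with a truncated matrix coefficient of the newvector. Di Scipio \cite{DS} expresses the geometric side through $p$-adic Bessel functions and the Plancherel measure, and makes it explicit using known formulas for these functions and for formal degrees. The last two papers also treat $p=2$ and narrower families, which we do not consider.

\subsubsection{Avoiding the newvector}
The left side of \eqref{eq:main} does not require the newvector at $p$. For $p\nmid m$, the number $\lambda_m(\varphi)$ is determined by the places other than $p$. So we let $m_1$ and $m_2$ act only at those places, and at $p$ we use any convenient vector whose Kirillov function has value $1$ at $1$. We take an eigenvector for a character $\rho$ of a compact open subgroup $H$. The spectral side needs only its norm, and the geometric side is a single integral of $\rho$, which is $G_p$ as it stands. No matrix coefficient, formal degree or $p$-adic Bessel function occurs.

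For Theorem \ref{thm:large} one has to show that the terms with $v(c)<k_l$ cancel over the family. In the supercuspidal case we replace Hu's stationary phase calculation by Pythagoras' theorem.

\subsubsection{Sources of the ingredients}
The pairs $(H,\rho)$ are those used in \cite{Hu}, following \cite{HNS,Nel}. Lemma \ref{lem:ind} is a form of \cite[Proposition 3.14]{Hu}. The factorization \eqref{eq:BT} and the congruences in Section \ref{sec:avsc} also have counterparts in \cite{Hu}. We prove all of these here, and take from that paper only definitions. In the supercuspidal case, the function we average is the restriction to $NH$ of an explicit Whittaker function of the kind found in \cite{BH98,PS}. The twist used for principal series is familiar from \cite{PY}. Poincar\'e series built from general Whittaker-type functions are treated in \cite{CPS}, and \cite{DS} uses them to prove a formula in the opposite direction, from the geometric side to the spectral side.

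\subsection{The structure of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:local} constructs $(H,\rho)$. Section \ref{sec:global} proves Theorems \ref{thm:small} and \ref{thm:large}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{sec:not}
Write $e(x)=e^{2\pi ix}$. Let $\psi=\psi_\infty\prod_q\psi_q$ be the character of $\Q\backslash\A$ with $\psi_\infty=e$. Over $F$ we write $\psi$ for $\psi_p$, which is trivial on $O$ but not on $p^{-1}O$. If $L$ is a field, we extend $v$ to $L$ with $v(p)=1$. We put $U_L(0)=O_L^\times$ and $U_L(n)=\{x:v(x-1)\geq n/e_L\}$ for $n\geq 1$.

Let $\G=\mathrm{PGL}_2$ and
\[
n(x)=\zxz{1}{x}{0}{1},\quad \bar n(z)=\zxz{1}{0}{z}{1},\quad a(y)=\zxz{y}{0}{0}{1},\quad w_y=\zxz{0}{-y}{1}{0}.
\]
We regard $\psi$ also as a character of $N=\{n(x)\}$. For $t\neq0$ we have in $\G$
\begin{equation}\label{eq:bruhat}
w_yn(t)=\zxz{0}{-y}{1}{t}=n(-y/t)\,a(y/t^2)\,\bar n(1/t).
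\end{equation}

The groups $\Z_q$, $\Z_q^\times$ and $K_q=\G(\Z_q)$ have volume $1$. On $\G(\R)$ we use $y^{-2}dx\,dy\,dk$, where $dk$ is the probability measure on $\mathrm{PSO}(2)$. The norm $\|\varphi\|$ is taken in $L^2(\G(\Q)\backslash\G(\A))$. Let $K_0(p^n)\subset K_p$ be the group of matrices with lower left entry in $p^nO$. In the coordinates $a(y)\bar n(z)$, the quotient measure on $N\backslash\G(F)$ is
\begin{equation}\label{eq:measure}
(1+p^{-1})^{-1}\,|y|^{-1}\,d^\times y\,dz .
\end{equation}
The constant is fixed by $\Vol K_0(p)=(p+1)^{-1}$.

\subsection{Linearizing the characters}
\begin{lem}\label{lem:char}
If $L$ is a field, there is $\alpha\in L$ of trace zero such that $\theta(1+x)=\psi(\Tr\alpha x)$ whenever $v(x)\geq i_0/2$. Any such $\alpha$ has $v(\alpha)=-\cc/2$. If $L$ splits, there is $\beta\in F$ with $v(\beta)=-i_0$ such that $\chi(1+x)=\psi(\beta x)$ whenever $v(x)\geq i_0/2$.
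\end{lem}
\begin{proof}
The maps $x\mapsto\theta(1+x)$ and $x\mapsto\chi(1+x)$ are additive in this range. Duality gives $\alpha$ and $\beta$, and the levels determine their valuations. Since $\theta(\bar x)=\theta(x)^{-1}$, the element $-\bar\alpha$ has the same property as $\alpha$. As $p$ is odd, so does $(\alpha-\bar\alpha)/2$, which has trace zero.
\end{proof}

\subsection{Kirillov model and Whittaker functions}
We use the following standard facts \cite{JL,Cas}. An irreducible unitary generic representation $\pi$ of $\G(F)$ is realized on functions $\phi$ on $F^\times$, with
\begin{equation}\label{eq:kir}
\big(\pi(n(x)a(u))\phi\big)(y)=\psi(xy)\phi(uy).
\end{equation}
The norm $\|\phi\|^2=\int|\phi(y)|^2d^\times y$ is invariant, and the Whittaker function of $\phi$ is $g\mapsto(\pi(g)\phi)(1)$. If the conductor exponent is at least $2$, the newvector is $1_{O^\times}$, which has norm $1$.

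For a cusp form $\varphi$ put $W_\varphi(g)=\int_{\Q\backslash\A}\varphi(n(t)g)\psi(-t)\,dt$. For a normalized newform of weight $\kappa$ we have $W_\varphi=W_\infty\prod_qW_q$ with $W_q(1)=1$. The factor $W_\infty$ vanishes for $\det g<0$, and otherwise
\[
W_\infty(g)=(\det g)^{\kappa/2}(zi+d)^{-\kappa}\,e(g\cdot i),\qquad g=\zxz{*}{*}{z}{d}.
\]
For a positive integer $m$ prime to $p$,
\begin{equation}\label{eq:hecke}
\prod_{q\neq p}W_q(a(m))=m^{-1/2}\lambda_m(\varphi).
\end{equation}

\section{Characters of compact subgroups}\label{sec:local}

In this section $\G$ stands for $\G(F)$. Suppose that $\rho$ is a character of a compact open subgroup $H\subset\G$, and that $\rho=\psi$ on $H\cap N$. We then define a function $\Phi$ on $\G$, supported on $NH$, by
\[
\Phi(nh)=\psi(n)\rho(h).
\]
Its norm is taken in $L^2(N\backslash\G)$, so that $\|\Phi\|^2=\Vol(N\backslash NH)$.

\begin{prop}\label{prop:local}
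There is a pair $(H,\rho)$ as above, with associated function $\Phi_\theta$, that has the following properties.
\begin{enumerate}
\item[(a)] An irreducible unitary generic representation $\pi$ contains $\rho$ if and only if $\pi\in\pi_\theta[l_0]$.
\item[(b)] In that case the $\rho$-eigenspace is spanned by one Kirillov function $\phi$, with $\phi(1)=1$ and $\|\phi\|^2=C_\cF[l_0]\,\|\Phi_\theta\|^2$.
\item[(c)] For every $y\in F^\times$ we have $\int_F\overline{\Phi_\theta(w_yn(t))}\,\psi(t)\,dt=G_p(y,\theta)$.
\end{enumerate}
\end{prop}

\subsection{Supercuspidal representation case}
Let $L$ be a field and put $\Delta=\alpha^2\in F$. We embed $L$ in $M_2(F)$, and extend $v$ from $L$ to $M_2(F)$, by
\[
d+z\alpha\mapsto\zxz{d}{z\Delta}{z}{d},\qquad
v\zxz{a}{b}{z}{d}=\min\{v(a),\,v(d),\,v(b)+\cc/2,\,v(z)-\cc/2\}.
\]
Every invertible matrix is uniquely a product
\begin{equation}\label{eq:BT}
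g=\zxz{a}{b}{z}{d}=n\Big(\frac{bd-\Delta az}{d^2-\Delta z^2}\Big)\,a\Big(\frac{\det g}{d^2-\Delta z^2}\Big)\,(d+z\alpha),
\end{equation}
as one checks by multiplying on the right by $d-z\alpha$.

Let $T=L^\times/F^\times$, and for $k>i_0$ let $T_k=\{1+z\alpha:v(z)\geq k\}\subset T$. Then $[T_k:T_{k+1}]=p$, and $T_{i_0+1}$ is the image of $U_L(1)$. For $l\geq l_0$ the image of $U_L(e_Ll)$ is $T_{k_l}$. Hence
\begin{equation}\label{eq:family}
\theta'\in\theta[l]\iff\theta'=\theta\text{ on }T_{k_l}.
\end{equation}

\subsubsection{The definition of $\pi_\theta$}
We recall the construction from \cite[\S\S15, 19, 20]{BH}. It is the one in \cite[\S3.2.1]{Hu}, conjugated by a diagonal matrix. For $n\geq1$ let $K(n)=\{1+X:v(X)\geq n/e_L\}$, and define subgroups of $\G$ by
\[
H^1=T_{i_0+1}K(\lceil\cc(\theta)/2\rceil),\qquad J^1=T_{i_0+1}K(\lfloor\cc(\theta)/2\rfloor),\qquad J=TJ^1.
\]
\begin{enumerate}
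\item[(C1)] The formula $\tilde\theta(t(1+X))=\theta(t)\psi(\Tr\alpha X)$ defines a character of $H^1$, and $J$ normalizes the pair $(H^1,\tilde\theta)$.
\item[(C2)] Exactly one irreducible representation $\eta$ of $J^1$ contains $\tilde\theta$. It has an extension $\Lambda_\theta$ to $J$, and $\Lambda_{\theta\tau}=\Lambda_\theta\otimes\tau$ for every character $\tau$ of $J/J^1=T/T_{i_0+1}$.
\item[(C3)] The representation $\pi_\theta=\cInd_J^{\G}\Lambda_\theta$ is irreducible, and $\pi_{\theta'}\simeq\pi_\theta$ only for $\theta'=\theta^{\pm1}$.
\end{enumerate}
For even $\cc(\theta)$, the extension $\Lambda_\theta$ is the character given by the formula in (C1). For odd $\cc(\theta)$, it is the extension whose restriction to $T$ is the sum of the characters in $\theta[1]\setminus\{\theta\}$. The twisting rule in (C2) is visible in both descriptions.

\subsubsection{The pair $(H,\rho)$}
Recall that $j=\lceil i_0/2\rceil$. Put
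\[
H=\{n(x)a(u)t:\ x\in p^{-j}O,\ u\in U(j),\ t\in T_{i_0+1}\},\qquad\rho(n(x)a(u)t)=\psi(x)\theta(t).
\]

\begin{lem}\label{lem:H}
The set $H$ is a group with $H^1\subset H\subset J^1$, and $\rho$ is a character extending $\tilde\theta$.
\end{lem}
\begin{proof}
Let $g=1+X$ with $v(X)\geq i_0/2$. The factor $d+z\alpha$ in \eqref{eq:BT} has the same bottom row as $g$, so it lies in $K(\lceil\cc(\theta)/2\rceil)$ along with $g$. The triangular factor therefore lies there too. Thus $H^1$ consists of the products $n(x)a(u)t$ with $v(x)\geq(i_0-\cc)/2$, $u\in U(j)$ and $t\in T_{i_0+1}$. On such a product, (C1) gives $\tilde\theta=\psi(x)\theta(t)$.

If $\cc(\theta)$ is even, the condition on $x$ is $x\in p^{-j}O$, so $H=H^1$. If $\cc(\theta)$ is odd, then $H=n(p^{-j}O)H^1$. The group $n(p^{-j}O)$ lies in $J^1$, so it normalizes $(H^1,\tilde\theta)$. Its character $\psi$ agrees with $\tilde\theta$ on the intersection with $H^1$. The two characters therefore combine to a character of the product.
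\end{proof}

\begin{lem}\label{lem:ind}
For some $r\geq1$ we have $\cInd_H^{\G}\rho\simeq\bigoplus_{\theta'\in\theta[l_0]}\pi_{\theta'}^{\oplus r}$.
\end{lem}
\begin{proof}
Each constituent of $\Ind_H^{J^1}\rho$ contains $\tilde\theta$, so this representation is a multiple of $\eta$. The group $J/J^1$ is finite abelian, so (C2) and \eqref{eq:family} give
\[
\Ind_{J^1}^J\eta=\bigoplus_\tau\Lambda_\theta\otimes\tau=\bigoplus_{\theta'\in\theta[l_0]}\Lambda_{\theta'}.
\]
Now induce to $\G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} when $L$ is a field]
Part (a) follows from Lemma \ref{lem:ind} by Frobenius reciprocity.

By \eqref{eq:BT}, for $g=\left(\begin{smallmatrix}a&b\\z&d\end{smallmatrix}\right)$ we have
\begin{equation}\label{eq:Phi}
\Phi_\theta(g)=\psi\Big(\frac{bd-\Delta az}{d^2-\Delta z^2}\Big)\theta(d+z\alpha)
\qquad\text{if } v(z)-v(d)>i_0\ \text{ and }\ \frac{\det g}{d^2-\Delta z^2}\in U(j),
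\end{equation}
and $\Phi_\theta(g)=0$ otherwise. Taking $g=w_yn(t)$ gives (c).

Let $\phi$ be a $\rho$-eigenvector. By \eqref{eq:kir}, the action of $n(p^{-j}O)$ forces $\phi$ to be supported on $U(j)$, and the action of $a(U(j))$ forces it to be constant there. So we may take $\phi=1_{U(j)}$, and $\|\phi\|^2=\Vol U(j)$.

Finally, $a(y)\bar n(z)$ lies in the support of $\Phi_\theta$ exactly when $v(z)>i_0$ and $y\in(1-\Delta z^2)U(j)\subset O^\times$. By \eqref{eq:measure},
\begin{equation}\label{eq:norm}
\|\Phi_\theta\|^2=(1+p^{-1})^{-1}\,p^{-i_0-1}\,\Vol U(j).
\end{equation}
This proves (b).
\end{proof}

\subsection{Principal series representation case}
Let $L$ split, so that $\pi_\theta=\pi(\chi,\chi^{-1})$ and $i_0\geq2$. Put
\[
H=K_0(p^{i_0}),\qquad\rho\zxz{a}{b}{z}{d}=\chi(a/d).
\]
We need two facts from local newform theory.

First, let $\sigma$ be an irreducible generic representation of $\mathrm{GL}_2(F)$ with central character $\omega$, and let $n\geq\max(1,\cc(\omega))$. The space on which $K_0(p^n)$ acts by $\omega(d)$ has dimension $\max(0,n-\cc(\sigma)+1)$, and $\cc(\sigma)\geq\cc(\omega)$ \cite{Cas}.

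Second, $\cc(\sigma)=\cc(\omega)$ holds exactly when $\sigma=\pi(\xi,\xi^{-1}\omega)$ with $\xi$ unramified. Indeed, $\pi(\xi_1,\xi_2)$ has conductor exponent $\cc(\xi_1)+\cc(\xi_2)$, and for special and supercuspidal representations $\cc(\sigma)\geq\max(1,2\cc(\omega))$; see \cite{Sch} and \cite[Proposition 3.4]{Tun}. If $\omega$ is ramified, the newvector of $\pi(\xi,\xi^{-1}\omega)$ has Kirillov function $\xi(y)|y|^{1/2}1_O(y)$ \cite{Sch}.

\begin{proof}[Proof of Proposition \ref{prop:local} when $L$ splits]
A $\rho$-eigenvector in $\pi$ is the same as a vector in $\sigma=\pi\otimes\chi^{-1}$ on which $K_0(p^{i_0})$ acts by $\chi^{-2}(d)$. The central character $\chi^{-2}$ of $\sigma$ has level $i_0$, because $p$ is odd and $i_0\geq2$. By the two facts, such a vector exists exactly when $\pi=\pi(\xi\chi,(\xi\chi)^{-1})$ with $\xi$ unramified. This is (a).

The vector is then unique up to a scalar, and we may take $\phi(y)=\xi\chi(y)|y|^{1/2}1_O(y)$. Since $\pi$ is unitary and $\chi^2$ is ramified, $\xi$ is unitary. Hence $\|\phi\|^2=(1-p^{-1})^{-1}$.

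We have $\Phi_\theta(a(y)\bar n(z))=\chi(y)$ for $y\in O^\times$ and $z\in p^{i_0}O$, and $\Phi_\theta$ vanishes outside the $N$-cosets of these elements. So \eqref{eq:measure} gives $\|\Phi_\theta\|^2=(1+p^{-1})^{-1}p^{-i_0}$, which proves (b). Part (c) follows from \eqref{eq:bruhat}.
\end{proof}

\section{The trace formula}\label{sec:global}

\subsection{The Poincar\'e series}
Fix $m_1,m_2$ as in Theorem \ref{thm:small}. Define $\Phi=\Phi_\infty\prod_q\Phi_q$ on $\G(\A)$ as follows. Take $\Phi_\infty=W_\infty$ and $\Phi_p=\Phi_\theta$. For $q\neq p$, let $\Phi_q$ be supported on $Na(m_1)K_q$, with $\Phi_q(na(m_1)k)=\psi_q(n)$. Put
\[
P(g)=\sum_{\gamma\in N(\Q)\backslash\G(\Q)}\Phi(\gamma g).
\]

The finite part $\Phi_{\rm fin}$ is smooth and compactly supported modulo $N(\A_{\rm fin})$. So for fixed $g_{\rm fin}$, the function $\gamma\mapsto\Phi_{\rm fin}(\gamma g_{\rm fin})$ is right invariant under some congruence subgroup $\Gamma$, and is supported on finitely many double cosets $N(\Q)\gamma\Gamma$. As a function of $g_\infty$, the series $P$ is thus a finite linear combination of classical Poincar\'e series of weight $\kappa$ and positive index at cusps of $\Gamma$. For $\kappa\geq4$ these converge absolutely and locally uniformly, and they are cusp forms \cite[Chapter 3]{Iw}.

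Hence $P$ lies in the space $S$ of holomorphic cusp forms of weight $\kappa$ on $\G(\Q)\backslash\G(\A)$ that are invariant under $K_q$ for $q\neq p$ and transform by $\rho$ under $H$. We compute $W_P(g_0)$, where $g_0$ is $a(m_2)$ at the primes $q\neq p$ and is the identity at $p$ and $\infty$.

\subsection{Spectral side}
For $\varphi\in\cF_\theta[l_0]$, let $\varphi^\flat$ be the form obtained by replacing the newvector $1_{O^\times}$ at $p$ with the vector $\phi$ of Proposition \ref{prop:local}(b). By multiplicity one and parts (a) and (b) of that proposition, the forms $\varphi^\flat$ are an orthogonal basis of $S$. Moreover, by (b) and \eqref{eq:hecke},
\[
\|\varphi^\flat\|^2=C_\cF[l_0]\,\|\Phi_\theta\|^2\,\|\varphi\|^2,\qquad W_{\varphi^\flat}(g_0)=e^{-2\pi}m_2^{-1/2}\lambda_{m_2}(\varphi).
\]
The Whittaker function of $\phi$ equals $\Phi_\theta$ on $NH$, because $\phi(1)=1$. Unfolding therefore gives
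\begin{align*}
\langle\varphi^\flat,P\rangle=\int\limits_{N(\A)\backslash\G(\A)}W_{\varphi^\flat}\,\overline{\Phi}
&=\int_0^\infty y^{\kappa-2}e^{-4\pi y}dy\cdot\|\Phi_\theta\|^2\prod_{q\neq p}|m_1|_q^{-1}W_q(a(m_1))\\
&=\frac{(\kappa-2)!}{(4\pi)^{\kappa-1}}\,\|\Phi_\theta\|^2\,m_1^{1/2}\lambda_{m_1}(\varphi).
\end{align*}
Expanding $P$ in the basis, we obtain
\begin{equation}\label{eq:spec}
W_P(g_0)=e^{-2\pi}\sqrt{\frac{m_1}{m_2}}\;\frac{(\kappa-2)!}{(4\pi)^{\kappa-1}\,C_\cF[l_0]}\sum_{\varphi\in\cF_\theta[l_0]}\frac{\overline{\lambda_{m_1}(\varphi)}\lambda_{m_2}(\varphi)}{\|\varphi\|^2}.
\end{equation}

\subsection{Geometric side}
The cosets $N(\Q)\backslash\G(\Q)$ are represented by $a(y)$ and $w_yn(x)$, with $y\in\Q^\times$ and $x\in\Q$. In the first cell only $y=1$ survives the integration against $\psi(-t)$. It contributes $\Phi(g_0)=e^{-2\pi}\delta_{m_1=m_2}$. The second cell contributes
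\[
\sum_{y\in\Q^\times}\int_{\A}\Phi(w_yn(t)g_0)\psi(-t)\,dt=\sum_{y\in\Q^\times}I_\infty(y)\prod_qI_q(y),
\]
where $I_\infty$ and $I_q$ are the corresponding local integrals. Write $y=m_1m_2\mu$.

At $p$, Proposition \ref{prop:local}(c) gives $I_p(y)=\overline{G_p(y,\theta)}$.

At $\infty$ the integral vanishes for $y<0$. For $y>0$ it is the integral from the classical formula \cite[\S3.2]{Iw}:
\[
I_\infty(y)=y^{\kappa/2}\int_\R(t+i)^{-\kappa}e\Big(\frac{-y}{t+i}-t\Big)dt=e^{-2\pi}\,2\pi i^\kappa\sqrt y\,J_{\kappa-1}(4\pi\sqrt y).
\]

At $q\neq p$, put $t=m_2s$, so that $w_yn(t)a(m_2)=a(m_1)w_\mu n(s)$. The element $w_\mu n(s)$ lies in $NK_q$ exactly when $|\mu|_q=\max(1,|s|_q)^2$. So $I_q(y)=0$ unless $|\mu|_q=q^{2r}$ for an integer $r\geq0$. If $r=0$, then $I_q(y)=|m_2|_q$. If $r\geq1$, then \eqref{eq:bruhat} gives
\[
I_q(y)=|m_2|_q\int_{|s|_q=q^r}\psi_q(-m_1\mu/s-m_2s)\,ds .
\]

Together these conditions force $\mu=c^{-2}$ for a positive integer $c=p^kd$ with $k\geq k_{l_0}$ and $p\nmid d$. The substitution $s=x/c$ and the Chinese remainder theorem give
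\[
\prod_{q\neq p}I_q(y)=m_2^{-1}\KL(\bar p^{\,k}m_1,\bar p^{\,k}m_2,d),
\]
which is real. Hence
\begin{equation}\label{eq:geom}
W_P(g_0)=e^{-2\pi}\sqrt{\frac{m_1}{m_2}}\Big(\delta_{m_1=m_2}+2\pi i^\kappa\sum_{p^{k_{l_0}}\mid c}\frac{\overline{G(m_1,m_2,\theta,c^{-2})}}{c}J_{\kappa-1}\Big(\frac{4\pi\sqrt{m_1m_2}}{c}\Big)\Big).
\end{equation}
Equating \eqref{eq:spec} with \eqref{eq:geom} and taking complex conjugates proves Theorem \ref{thm:small}. \qed

\subsection{Averaging over the family}
Let $l_0<l<i_0$. Choose a set $\Theta$ of unitary characters representing the classes $\theta'[l_0]$ contained in $\theta[l]$. If $L$ is a field, then $\#\Theta=p^{l-l_0}$ by \eqref{eq:family}. If $L$ splits, the classes correspond to the characters of $O^\times/U(l)$, so $\#\Theta=(p-1)p^{l-1}$. In both cases $C_\cF[l]=\#\Theta\cdot C_\cF[l_0]$.

For $\theta'\in\theta[l]$, the square $\theta'^2$ has level $e_Li_0>e_Ll$, so $\theta'^{-1}\notin\theta[l]$. Since $\pi_{\theta'}$ determines $\theta'$ up to inversion, the sets $\pi_{\theta'}[l_0]$ with $\theta'\in\Theta$ partition $\pi_\theta[l]$. Theorem \ref{thm:large} therefore follows by summing Theorem \ref{thm:small} over $\Theta$ and applying the next lemma.

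\begin{lem}\label{lem:av}
Let $v(y)=-2k$ with $k\geq k_{l_0}$. If $L$ is a field, choose the elements $\alpha'$ attached to $\theta'\in\Theta$ as in Section \ref{sec:avsc}. Then
\[
\frac1{\#\Theta}\sum_{\theta'\in\Theta}G_p(y,\theta')=\begin{cases}G_p(y,\theta),&\text{if }k\geq k_l,\\0,&\text{otherwise.}\end{cases}
\]
\end{lem}

\subsubsection{Proof of Lemma \ref{lem:av} when $L$ is a field}\label{sec:avsc}
We can choose $\alpha'=\alpha(1+u)$ with $u\in p^{i_0-l}O$. Indeed, if $l\leq i_0/2$ we may take $\alpha'=\alpha$. If $l>i_0/2$, take any $\alpha'=\alpha(1+u)$ given by Lemma \ref{lem:char}. Evaluating $\theta'/\theta$ at $1+z\alpha\in T_{k_l}$ gives $\psi(2u\Delta z)=1$ for all $z\in p^{k_l}O$, so $v(u)\geq\cc-k_l=i_0-l$. In either case $\Delta'=\alpha'^2$ satisfies $v(\Delta'-\Delta)\geq-k_l$.

Let $R=N\,a(F^\times)\,\bar n(p^{k_l}O)$. We claim that $\Phi_{\theta'}=\Phi_\theta$ on $R$. To see this, compare the two instances of \eqref{eq:Phi} at $a(y')\bar n(z)$ with $v(z)\geq k_l$. We have $(\Delta'-\Delta)z\in O$. Thus the units $1-\Delta'z^2$ and $1-\Delta z^2$ are congruent modulo $p^{k_l}$, and the support conditions agree because $k_l\geq j$. On the support, $y'$ is a unit, and the arguments of $\psi$ differ by
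\[
\frac{y'(\Delta'-\Delta)z}{(1-\Delta'z^2)(1-\Delta z^2)}\in O .
\]
Finally $v(z\alpha'-z\alpha)\geq i_0$, so $\theta'(1+z\alpha')=\theta'(1+z\alpha)$. By \eqref{eq:family} this equals $\theta(1+z\alpha)$, which proves the claim.

Next, $\Phi_{\theta'}$ is an eigenvector for the character attached to $\theta'$. By Lemma \ref{lem:ind}, its right translates span a direct sum of members of $\pi_{\theta'}[l_0]$. These sets are disjoint for distinct $\theta'\in\Theta$, so the functions $\Phi_{\theta'}$ are pairwise orthogonal. By \eqref{eq:norm} they have equal norms. Their mean $\Psi$ therefore satisfies
\[
\|\Psi\|^2=p^{l_0-l}\,\|\Phi_\theta\|^2=\|\Phi_\theta1_R\|^2 .
\]
The second equality is the computation \eqref{eq:norm} with $v(z)\geq k_l$ in place of $v(z)\geq k_{l_0}$. But $\Psi=\Phi_\theta$ on $R$, so $R$ already carries the whole norm of $\Psi$. As $\Psi$ is locally constant, $\Psi=\Phi_\theta1_R$.

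On the support of $\Phi_\theta$, the element $w_yn(t)$ has $v(t)=-k$. By \eqref{eq:bruhat} it lies in $R$ exactly when $k\geq k_l$. The lemma now follows from Proposition \ref{prop:local}(c). \qed

\subsubsection{Proof of Lemma \ref{lem:av} when $L$ splits}
Put $E(t)=\chi(t^2/y)\psi(t+y/t)$. By orthogonality of the characters of $O^\times/U(l)$, the average is the integral of $E$ over those $t$ with $v(t)=-k$ and $y/t^2\in U(l)$. Let $r=\max(l,\lceil k/2\rceil)$. The domain is a union of cosets of $U(r)$, and for $u\in p^rO$ Lemma \ref{lem:char} gives
\[
E(t(1+u))=E(t)\,\psi\big((2\beta+t-y/t)u\big).
\]
So the integral of $E$ over $tU(r)$ vanishes unless
\[
y/t^2-1\equiv2\beta/t\pmod{p^{k-r}}.
\]
Here $v(2\beta/t)=k-i_0$. Since $l<i_0$, we have $k-l\geq k-i_0+1$ and $l+(k-i_0+1)\leq k$, whence $k-r\geq\min(l,k-i_0+1)$.

If $k\geq i_0+l=k_l$, the congruence implies $y/t^2\in U(l)$. The restriction on $t$ can then be removed, and the integral is $G_p(y,\theta)$. If $k<i_0+l$, the congruence implies $v(y/t^2-1)=k-i_0<l$, and the integral is zero. \qed

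\begin{rem}
Hu also states a Kuznetsov formula, obtained by combining his computations at $p$ with the archimedean ones in \cite{KL}; the details are omitted there. Proposition \ref{prop:local} and Lemma \ref{lem:av} supply the same information at $p$. Extend $\rho$ by zero and take the test function
\[
f_p(g)=\|\phi\|^2\,\Vol(H)^{-1}\,\overline{\rho\big(a(m_1)\,g\,a(m_2)^{-1}\big)}.
\]
By (a) and (b), its spectral weight at $(m_1,m_2)$ is $1$ on $\pi_\theta[l_0]$ and $0$ on the other unitary generic representations. Integrating $\bar\rho$ against $\psi$ on the left gives $\Vol(H\cap N)\,\overline{\Phi_\theta}$. So by (b) and (c), the diagonal orbital integral of $f_p$ is $C_\cF[l_0]$, and the second-cell integrals are $C_\cF[l_0]\,G_p$. We do not carry out the remaining archimedean and Eisenstein computations here.
\end{rem}

\end{document}
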